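# Near-Optimal Online Autobidding in Correlated First-price Auctions via Bandit Chaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** Autobidders in first-price auctions must respect ROI and budget constraints, often learn only whether they won, and face competing bids that are correlated with their own values. The general bounds known for this feedback are $\widetilde O(T^{3/4})$ and $\Omega(T^{2/3})$. We show that the optimal exponent is $2/3$ under arbitrary correlation. Our algorithm has regret and ROI violation $T^{2/3+o(1)}$ against all mixtures of monotone or Lipschitz strategies, with no density or strict-feasibility assumption. When values and competing bids are affiliated, the guarantee holds against the unrestricted optimal strategy.

The main tool is a chaining algorithm for bandit feedback. It also determines the minimax exponent of adversarial contextual bandits with Lipschitz policies, left open by Cesa-Bianchi, Gaillard, Gentile and Gerchinovitz (2017): the exponent depends on the *maximum* of the context and action dimensions, not on their sum. Finally, we show that $T^{3/4}$ is the correct rate when competing bids react to the bidder's past bids.

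## 1 Introduction

Advertisers increasingly delegate their bidding to *autobidders*, which maximize the value won subject to a budget and a return-on-investment (ROI) target. In a first-price auction the right bid depends on the competition, and the autobidder may have to learn about it from one bit per auction. The competition also changes with the impression, since an impression that is valuable to one advertiser is often valuable to others.

Two recent papers study this problem. Aggarwal, Fikioris and Zhao [1] introduce the benchmark of Lipschitz bidding strategies in order to accommodate correlation. For bandit feedback they prove bounds of $\widetilde O(T^{3/4})$ and $\Omega(T^{2/3})$. Deng, Li, Tang and Zhang [13] obtain $\widetilde O(T^{3/4})$ against the unrestricted optimal strategy when values and competing bids are independent, and ask for the gap to be closed.

Under correlation there is a natural reason to expect $T^{3/4}$. Discretize values and bids into $k$ levels each. An outcome at one value need not reveal anything about the competition at another, so there are $k^2$ unknown winning probabilities. Learning them costs $\sqrt{k^2T}+T/k\ge T^{3/4}$. The same count gives the best known rate for contextual bandits with Lipschitz policies, where it has been suggested that chaining might not help [11]. This raises the question: *can a bidder with one-bit feedback learn a whole bidding strategy, under arbitrary correlation, as quickly as she can learn a single bid?*

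**Our results.** She can, up to a subpolynomial factor. Write $O^*(g)$ for $g\cdot\exp(O(\sqrt{\log T\log\log T}))=g\cdot T^{o(1)}$.

- *Autobidding (Theorem 5.2).* For every joint distribution of values and competing bids, a polynomial-time algorithm has regret and ROI violation $O^*(T^{2/3})$. It also respects any budget linear in $T$. The benchmark contains all mixtures of monotone and Lipschitz strategies. Under affiliation [24], which includes independence, it contains all strategies. The exponent matches the lower bound of [1].
- *Lipschitz policies (Theorem 6.1).* With $d_X$-dimensional contexts, $d_A$-dimensional actions and an oblivious adversary, the minimax bandit regret is $T^{(\bar d+1)/(\bar d+2)+o(1)}$, where $\bar d=\max\{d_X,d_A\}$. The previous upper bound has $d_X+d_A$ in place of $\bar d$ [11].
- *Adaptive competitors (Theorem 6.2).* For an unconstrained bidder competing with Lipschitz strategies, the minimax regret is $T^{2/3+o(1)}$ on sequences fixed in advance. It is $\widetilde\Theta(T^{3/4})$ against an adaptive adversary.

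We do not know whether the factor hidden in $O^*$ can be made polylogarithmic.

**Technique overview.** At regret $T^{2/3}$, each value level has enough rounds to evaluate only $T^{o(1)}$ of its $k$ bids. We therefore cannot hope to identify the best strategy. Instead, we try to improve on a baseline, using any bids that help. A false lead is then harmless, because a bid that looks better than the baseline has also earned more than the baseline.

We search for the bids of a good strategy digit by digit. Given candidate prefixes for an interval of values, each subinterval extends every prefix by one random digit, so candidate lists do not grow. Recursive group tests then determine which prefix produced a gain. Either wrong prefixes produce gains in many subintervals, which is already enough, or some subinterval isolates the right prefix and passes it to the others. This recovers a $T^{-o(1)}$ fraction of the baseline's regret. Stacking $T^{o(1)}$ such layers removes the rest (Section 4).

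The usual primal-dual analysis [1, 10] needs a learner that tolerates adaptively chosen rewards, and ours carries no such guarantee. We therefore use only $O(\log T)$ fixed multipliers, chosen by a center-of-gravity method. Imbalances in the constraints are repaired by replaying earlier strategies (Section 5).

### 1.1 Related Work

Feng, Padmanabhan and Wang [15] obtain $\widetilde O(\sqrt T)$ regret under an ROI constraint in truthful auctions. Castiglioni, Celli and Kroer [10] treat non-truthful auctions with finitely many values and bids. With full feedback, $\widetilde O(\sqrt T)$ regret against Lipschitz strategies is known both without constraints [19] and with them [1].

With one-bit feedback, $T^{2/3}$ rates are known when a single unknown distribution is shared across contexts. This covers posted prices [21], unconstrained bidding with independent values [6], linear valuation models [26], and constrained bidding in a linear model with Lipschitz noise and strict feasibility [20]. We assume no shared structure.

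For Lipschitz policies, chaining improves on the flat discretization under full or one-sided feedback [11] and under two-point feedback [14]. We use one-point feedback. The lower bound of Slivkins [25], in which the dimensions add, allows comparators that are not Lipschitz. Gaps between oblivious and adaptive adversaries are known for other bandit guarantees, such as path-length bounds [9].

Several ingredients have antecedents. Recovering an index by testing its bits comes from heavy-hitter algorithms [12]. Recursive subsampling with a logarithmic loss per level appears in edit-distance approximation [2], and the stacking of layers is a form of online boosting (compare [8]). Our adaptive lower bound uses the unpredictable paths of [18] in a second-moment argument like that of [3].

## 2 Preliminaries

A bidder takes part in $T$ first-price auctions. The pairs $(v_t,d_t)\in[0,1]^2$ of value and highest competing bid are i.i.d. from an unknown joint distribution. She sees $v_t$, bids $b_t\in[0,1]$, and wins and pays $b_t$ if $b_t\ge d_t$. The ROI target is normalized to $1$. The budget is $\rho T$ with $\rho\in(0,1]$, so $\rho=1$ means there is no budget. The *outcome* of a bid is
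$$y(v,d,b)=\big(v\,\mathbf 1\{b\ge d\},\ (v-b)\mathbf 1\{b\ge d\},\ \rho-b\,\mathbf 1\{b\ge d\}\big)\in[-1,1]^3 .$$
Its coordinates are value, ROI slack and budget slack. We write $y_t=y(v_t,d_t,b_t)$.

**Benchmark and regret definitions.** A randomized map from values to bids is *feasible* if both expected slacks are nonnegative. Let $\mathsf{OPT}_\infty$ be the supremum of the expected per-round value over feasible strategies. In the model of [13], $T\cdot\mathsf{OPT}_\infty$ is at least the expected hindsight optimum, because the hindsight bid in a uniformly random round defines a feasible strategy.

Fix a constant $L\ge1$. Let $\mathcal F_L$ be the set of maps $[0,1]\to[0,1]$ of total variation at most $L$. It contains every monotone map and every $L$-Lipschitz map. Let $\mathsf{OPT}_L$ be the corresponding supremum over feasible mixtures of maps in $\mathcal F_L$.

Call the distribution *affiliated* if the conditional CDF of $d$ satisfies
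$$F(b'\mid v')F(b\mid v)\ge F(b\mid v')F(b'\mid v)\tag{1}$$
for all $b\le b'$ and all $v\le v'$ in a set of probability one. Independence implies (1). So does affiliation in the sense of Milgrom and Weber [24], by integrating their density inequality over $d\le b<d'\le b'$.

We set $\mathsf{OPT}=\mathsf{OPT}_\infty$ for affiliated distributions and $\mathsf{OPT}=\mathsf{OPT}_L$ otherwise. The algorithm is not told which case holds. Its *regret* is $T\cdot\mathsf{OPT}$ minus its expected total value. Its *ROI violation* is the expected positive part of total payment minus total value.

**The feedback model.** After round $t$ the bidder observes only $\mathbf 1\{b_t\ge d_t\}$.

**Standard tools.** Vector inequalities are coordinatewise. We use Freedman's inequality [16] in the following form. A sum of martingale differences, each bounded by $c$ and with total conditional variance at most $\nu$, is $O(\sqrt{\nu\Lambda}+c\Lambda)$ except with probability $e^{-\Lambda}$. We also use the DKW inequality [23]: the empirical CDF of $m$ samples is uniformly $\varepsilon$-accurate except with probability $2e^{-2m\varepsilon^2}$.

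## 3 Optimal Autobidding Strategy under Correlation

### 3.1 Characterizing the Benchmark

Without affiliation, some restriction on the benchmark is necessary.

**Example 3.1** (The unrestricted optimum is not learnable in general). Let $\rho=1$ and let $v$ be uniform on $N$ points of $[0.5,0.51]$. Let $d=1$ on a random half of these points and $d=0$ on the others. Bidding $d$ is feasible and earns at least $0.5$ per round. As $N\to\infty$, however, each $d_t$ is a fair coin given the bidder's information. If she bids $1$ in a fraction $\lambda$ of the rounds, she pays at least $\lambda$ and earns at most $0.255(1+\lambda)$ per round. With $o(T)$ violation she therefore earns less than $0.35$ per round.

Let $\Delta$ be the triangle of probability vectors $w=(w_0,w_1,w_2)$. With $\alpha=w_0+w_1$ and $\beta=w_1+w_2$, define
$$u_w(v,d,b)=(\alpha v-\beta b)^+\,\mathbf 1\{b\ge d\},\qquad \Phi(w)=w_2\rho+\sup_{f\in\mathcal F_L}\mathbb E\,u_w(v,d,f(v)).$$

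**Proposition 3.2.** *For every $w\in\Delta$ we have $\Phi(w)\ge w_0\,\mathsf{OPT}$.*

This is the only property of the benchmark that we use. The affiliated case follows from the standard argument for monotone best responses (compare [4]).

To *cap* a bid $b$ is to replace it by $\alpha v/\beta$ when $\beta b>\alpha v$. After capping, $\langle w,y\rangle=u_w(v,d,b)+w_2\rho$, so the bidder both earns and observes $u_w(v,d,b)$. Rounding a bid up costs little:
$$u_w(v,d,b')\ge u_w(v,d,b)-(b'-b)\qquad\text{for } b'\ge b.\tag{2}$$

### 3.2 Encoding Strategies as Trees

Fix $H$ known partitions $\mathcal C_1,\dots,\mathcal C_H$ of a context space $\mathcal X$, and call their parts *cells*. Fix integers $s\ge2$ and $D\ge1$, and let $\Sigma=\{0,\dots,s-1\}$.

**Definition 3.3** (Tree policy). An *$s$-tree* is a sequence of partitions $\mathcal P_0=\{\mathcal X\},\mathcal P_1,\dots,\mathcal P_D$ with two properties for each $i\ge1$. Every part of $\mathcal P_i$ is a cell, and every part of $\mathcal P_{i-1}$ is a union of at most $s$ parts of $\mathcal P_i$. A map $\pi:\mathcal X\to\Sigma^D$ is a *tree policy* if, for some $s$-tree and every $i$, the $i$-th letter of $\pi$ is constant on each part of $\mathcal P_i$.

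**Lemma 3.4.** *Let $\sigma\ge2$ be an integer, $\delta_i=L\sigma^{-i}$ and $s\ge(2\sigma+1)^k$. There is a map $\phi:\Sigma^D\to[0,1]^k$ for which the following hold.*

*(a) Let $f:\mathcal X\to[0,1]^k$. Suppose that, for some $s$-tree and every $i$, each coordinate of $f$ oscillates by at most $\delta_i$ on each part of $\mathcal P_i$. Then some tree policy $\pi$ satisfies $f\le\phi\circ\pi\le f+2\delta_D$.*

*(b) Let $k=1$, let $\mathcal X=[2^{H-1}]$ with its $H$ dyadic partitions, and let $s\ge3\sigma H$. Then every $f$ of total variation at most $L$ satisfies the hypothesis of (a).*

The proofs for this section are in Appendix A.

## 4 No-Regret Chaining Algorithm with Bandit Feedback

In this section there are $n=s^D$ arms, namely the words in $\Sigma^D$. Contexts $x_t\in\mathcal X$ and rewards $r_t:\Sigma^D\to[0,1]$ are arbitrary but fixed in advance. The learner sees $x_t$, plays $a_t$ and observes $r_t(a_t)$.

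A tree policy can have $n$ leaves, so running one bandit algorithm per leaf would give regret $n\sqrt T$, even if the tree were known. We obtain nearly $\sqrt{nT}$, the cost of competing with a single arm.

**Algorithm descriptions.** Algorithm 1 is a stack of layers. In each round every layer proposes an arm, and the proposal of one random layer is played. Layer $j$ uses the proposal of layer $j-1$ as its *baseline* and departs from it only to try a candidate. Each layer keeps its own copy of the following structure.

*Calls.* Let $\mathcal T=\{1,2,4,\dots,2^{\lceil\log_2T\rceil}\}$. To *cut* a set of rounds at length $\tau$ is to split it, in time order, into blocks of $\tau$ rounds, the last possibly shorter. A *call of depth $i$* has a block of rounds and a *list* of at most $s^2$ words of length $i$. For each $\tau\in\mathcal T$, cut $[T]$ at length $\tau$. Each resulting block carries a call of depth $0$ whose list contains only the empty word.

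Consider a call of depth $i<D$ with block $E$ and list $A$. It gives the words of $A$ distinct binary labels of length $B=\lceil\log_2s^2\rceil$, and it keeps a *shortlist* $A^+\subseteq A$, initially empty. For each $h\in[H]$, each $\tau\in\mathcal T$ and each cell $C$ of $\mathcal C_h$, it cuts $\{t\in E:x_t\in C\}$ at length $\tau$. We call the results its *sub-blocks*; different pairs $(h,\tau)$ give distinct sub-blocks.

When a sub-block begins, it draws an independent uniform letter $\ell_a\in\Sigma$ for each $a\in A$. It then creates $2B+1$ calls of depth $i+1$ on its rounds:

- For each $k\in[B]$ and $c\in\{0,1\}$, a *test* with list $\{a\ell_a: a\in A,\ \text{bit $k$ of the label of $a$ is } c\}$.
- One *follow-up* with list $\{a\ell:a\in A^+,\ \ell\in\Sigma\}$, using the current shortlist.

*Slots.* A call of depth $D$ has $s^2$ *slots* and puts each arm of its list in a separate slot. Each slot has a counter, initially $0$, and may *score* as described in Algorithm 1. A call of depth $i$ *succeeds* if the slots below it score at least $s^{D-i}$ times in total.

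*Decoding.* A sub-block cut at length $\tau$ is decoded after its $\tau$-th round. Suppose its successful tests are exactly the $B$ tests that match the label of some $a\in A$. Then $a$ is added to $A^+$, provided $|A^+|<s$.

*Addresses.* The *address* of a slot records the length $\tau$ at depth $0$, the pair $(h,\tau)$ and the type of call at each further depth, and the slot's position. There are
$$Q=s^2|\mathcal T|\big(H|\mathcal T|(2B+1)\big)^D$$
addresses. Each round belongs to exactly one slot of each address. Blocks and addresses depend only on the contexts.

> **Algorithm 1: Chaining with bandit feedback**
>
> Set $\Lambda=H+\lceil20\ln T\rceil$ and $\eta=1/(54\Lambda Q(40\Lambda)^D)$. Let $J\ge0$ be least with $\eta(1-\eta)^J<n/T$. Set $p_j=\eta(1-\eta)^{J-j}$ and $N_j=\lceil\sqrt{p_jT/n}\rceil$. In round $t$:
>
> 1. Observe $x_t$. In every layer, create the calls that begin now, from the top down. Let $a^0_t$ be a fixed arm.
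> 2. For $j=1,\dots,J$, layer $j$ draws a uniform address, a *start bit* with mean $1/N_j$, and a uniform sign $\zeta^j_t\in\{\pm1\}$. The addressed slot is *engaged* if it holds an arm and either its counter is positive or the start bit is $1$. If it is engaged and $\zeta_t^j=1$, let $a_t^j$ be its arm. Otherwise let $a_t^j=a_t^{j-1}$.
> 3. Draw $\chi_t$, equal to $j\in[J]$ with probability $p_j$ and to $0$ otherwise. Play $a_t=a_t^{\chi_t}$. Draw $U_t$ uniformly from $[0,1]$ and set $Y_t=\mathbf 1\{U_t\le r_t(a_t)\}$.
> 4. If $\chi_t=j\ge1$ and the addressed slot of layer $j$ is engaged, that slot takes the *step* $\xi_t=\zeta^j_t(2Y_t-1)$. Its counter $c$ becomes $\max\{c+\xi_t,0\}$. If the counter reaches $N_j$, the slot scores and the counter returns to $0$.
> 5. In every layer, decode the sub-blocks completed in this round, in a fixed order.

**Algorithm performance.**

**Theorem 4.1.** *Fix any sequence $(x_t,r_t)_{t\le T}$ and any tree policy $\pi$. With probability $1-O(T^{-10})$, Algorithm 1 satisfies, for all $T'\le T$,*
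$$\sum_{t\le T'}\big(r_t(\pi(x_t))-r_t(a_t)\big)\le s^3\Lambda^{O(D)}\sqrt{s^DT}.$$

*Proof.* We may assume $s\le T$. Then $|\mathcal T|\le\Lambda$ and $2B+1\le\Lambda$, so $1/\eta\le s^2\Lambda^{O(D)}$. It suffices to prove the bound $O(\Lambda\eta^{-3/2}\sqrt{nT})$. That bound is trivial unless $\eta\ge n/T$, so we assume this too. Hence $Q\le T$ and $J\le T^2$.

Let $\Gamma_j=\sum_t(r_t(\pi(x_t))-r_t(a_t^j))$. Fix a layer $j\ge1$, write $p=p_j$ and $N=N_j$, and define
$$g_t=r_t(\pi(x_t))-r_t(a_t^{j-1})-\frac1N,\qquad G_i=(40\Lambda s)^{D-i}\cdot\frac{3N\Lambda Q}{p}.$$
The *rise* of a set $E$ of rounds is the maximum of $\sum_{t\in E\cap I}g_t$ over time intervals $I$. Fix an $s$-tree $(\mathcal P_i)$ for $\pi$. A call of depth $i$ is *promising* if:

- the contexts of its block lie in one part of $\mathcal P_i$;
- its list contains the length-$i$ prefix of $\pi$ on that part; and
- its block has rise at least $G_i$.

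The analysis has three steps, proved in Appendix B.

- **Step 1 – A slot with a good arm scores (Lemma B.1).** Every promising call of depth $D$ succeeds.
- **Step 2 – Success propagates upward (Lemma B.3).** Every promising call succeeds.
- **Step 3 – Scores are gains (Lemma B.4).** For an absolute constant $C$,
$$\Gamma_j\le(1-\eta)\Gamma_{j-1}+C\Lambda\sqrt{nT/p_j}.\tag{3}$$

Over all layers, these statements fail with probability $O(JQT^3e^{-\Lambda})=O(T^{-14})$.

We have $\Gamma_0\le T\le\sqrt{nT/p_0}$. Since $p_{j-1}=(1-\eta)p_j$ and $\sqrt{1-\eta}\le1-\eta/2$, induction on (3) gives
$$\Gamma_j\le\frac{2C\Lambda}{\eta}\sqrt{nT/p_j}.$$
Layer $0$ is played with probability $(1-\eta)^J<n/(\eta T)$, and $\sum_j\sqrt{p_j}\le2/\sqrt\eta$. The draw $\chi_t$ is independent of the proposals in round $t$. By Freedman's inequality, the regret is therefore at most
$$\sum_{j=1}^Jp_j\Gamma_j+\frac n\eta+O(\Lambda\sqrt T)=O\big(\Lambda\eta^{-3/2}\sqrt{nT}\big).$$
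For $T'<T$, apply this to the sequence whose rewards after round $T'$ are zero, and take a union bound. ∎

## 5 No-Regret Autobidding Algorithm with Bandit Feedback

We first obtain a learner $\mathsf A_w$ for each fixed $w\in\Delta$. It groups values by empirical quantiles and runs Algorithm 1 with rewards $u_w$.

**Proposition 5.1.** *There is an explicit $R=O^*(T^{2/3})$ with the following property. For every $w\in\Delta$, a learner $\mathsf A_w$ with one-bit feedback satisfies, with probability $1-O(T^{-10})$,*
$$\sum_{t\le k}\langle w,y_t\rangle\ge k\,\Phi(w)-R\qquad\text{for all }k\le T.$$

**Algorithm descriptions.** Algorithm 2 runs in epochs, each with one multiplier $w$. It advances $\mathsf A_w$ in batches of $m=\lceil T^{2/3}\rceil$ rounds. Each batch leaves a *record*, which consists of the $m$ randomized strategies used and their average realized outcome $\hat y$.

To *replay* a distribution over records for one round, draw a record and bid with a uniformly random one of its strategies. Replays do not advance $\mathsf A_w$. The algorithm also keeps an upper estimate $\theta$ of $\mathsf{OPT}$. Let $\mathbf e=(1,0,0)$ and $\varepsilon=T^{-1/3}$.

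> **Algorithm 2: Autobidding with bandit feedback**
>
> Set $\theta=1$ and $W^0=\Delta$. Let $w$ be the centroid of $W^0$ and start $\mathsf A_w$. Repeat:
>
> 1. Advance $\mathsf A_w$ by one batch and store its record.
> 2. Let $k$ be the number of batches in this epoch, and let $\bar a_k$ be the mean of $\langle w,\hat y\rangle$ over them. Set $\theta\leftarrow\big(\min\{\theta,\ (\bar a_k+\frac{R}{km})/w_0\}\big)^+$.
> 3. For every record $i$, from any epoch, set $z_i=\theta\mathbf e-\hat y_i$. Set $W=\{w'\in\Delta:\langle w',z_i\rangle\ge0\text{ for all }i\}$.
> 4. If a distribution $\mu$ over records has $\sum_i\mu_iz_i\le\varepsilon\mathbf 1$, replay $\mu$ until the end.
> 5. Otherwise, if $\operatorname{area}(W)\le\frac89\operatorname{area}(W^0)$, begin a new epoch. Set $W^0=W$, let $w$ be its centroid, and start a new copy of $\mathsf A_w$.
> 6. Otherwise, *repair* the batch. Let $z$ be the newest $z_i$. Choose $c\ge0$ to minimize the largest coordinate of $z+\sum_ic_iz_i$. Replay $c/\|c\|_1$ for $\lfloor m\|c\|_1\rfloor$ rounds.
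>
> *Safeguard:* once the remaining budget is below $1$, bid $0$ in all remaining rounds.

**Algorithm performance.**

**Theorem 5.2.** *For every joint distribution of values and competing bids, Algorithm 2 never exceeds the budget and has*
$$\text{regret}=O^*(T^{2/3}/\rho),\qquad \text{ROI violation}=O^*(T^{2/3}).$$
*If some $f\in\mathcal F_L$ has expected ROI slack at least $\kappa>0$, a variant satisfies both constraints with probability one and has regret $O^*(T^{2/3}/(\kappa\rho))$, without knowing $\kappa$.*

The exponent is optimal. By [1], every budget-feasible algorithm with one-bit feedback has regret $\Omega(T^{2/3})$ on some instance with a constant value and $\rho=\Theta(1)$. Scaling that value to $1$ makes the ROI constraint vacuous.

*Proof of Theorem 5.2.* First ignore the safeguard. The analysis has three steps, proved in Appendix C.

- **Step 1 – Few multipliers (Lemma C.1).** There are $O(\log T)$ epochs.
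- **Step 2 – Repairs leave little deficit (Lemma C.2).** The residual deficit of an epoch is $O(R\log T)$.
- **Step 3 – Summing the deficits (Lemma C.3).** For some $V=O^*(T^{2/3})$ with $V\ge R$, with probability $1-O(T^{-9})$,
$$\sum_{t\le k}y_t\ge k\,\mathsf{OPT}\,\mathbf e-V\mathbf 1\qquad\text{for all }k\le T.\tag{4}$$

Suppose the safeguard takes effect after round $k$. Then $\rho T-1<\rho k+V$ by (4), so at most $(V+1)/\rho$ rounds are lost. Bidding $0$ costs nothing and cannot reduce the ROI slack. On the event (4), the value lost is thus at most $V+(V+1)/\rho$ and the violation is at most $V$. The complementary event contributes $O(1)$ in expectation.

For the variant we first collect slack, as in [1, 15]. Run $\mathsf A_{(0,1,0)}$, which never bids above the value, until the ROI slack reaches $V+1$. By Proposition 5.1, this takes $t_0=O(V/\kappa)$ rounds with high probability. Then run Algorithm 2, and switch permanently to bidding $0$ if the slack falls below $1$. Keep the budget safeguard throughout.

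Both constraints now hold surely. On the event (4) the slack never falls below $1$, and at most $(t_0+V+1)/\rho$ rounds are lost. ∎

## 6 Minimax Regret against Oblivious and Adaptive Adversaries

We now drop the constraints and the i.i.d. assumption. Contexts lie in $[0,1]^{d_X}$ and actions in $[0,1]^{d_A}$, both with the sup norm. Rewards $r_t$ take values in $[0,1]$, and only $r_t(a_t)$ is observed. As in [11], the regret is
$$\sup_f\ \mathbb E\sum_t\big(r_t(f(x_t))-r_t(a_t)\big),$$
where $f$ ranges over $1$-Lipschitz policies.

**Theorem 6.1.** *Fix $d_X,d_A\ge1$ and let $\bar d=\max\{d_X,d_A\}$. For $1$-Lipschitz rewards and an oblivious adversary, the minimax regret is $\Omega(T^{(\bar d+1)/(\bar d+2)})$ and $O^*(T^{(\bar d+1)/(\bar d+2)})$. The upper bound requires only that $r_t(a')\ge r_t(a)-\|a'-a\|_\infty$ for $a'\ge a$.*

An unconstrained bidder has context $v_t$ and utility $(v_t-b)\mathbf 1\{b\ge d_t\}$. An *adaptive* adversary may choose $d_t$ using her earlier bids. Regret is measured on the realized sequence.

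**Theorem 6.2.** *With one-bit feedback, the minimax regret of an unconstrained bidder against $1$-Lipschitz strategies is:*

*(a) $\Omega(T^{2/3})$ and $O^*(T^{2/3})$ against an oblivious adversary;*

*(b) $\Omega(T^{3/4}/\log T)$ and $\widetilde O(T^{3/4})$ against an adaptive adversary.*

The new statements here are the upper bound in (a) and the lower bound in (b). For the latter, the adversary favors the bids on a random increasing curve. It withdraws the advantage from a bid just before the bidder could confirm it. The proofs are in Appendix D.

## A Missing Proofs in Section 3

*Proof of Proposition 3.2.* For any feasible strategy, $w_0$ times its expected value is at most $\mathbb E\langle w,y\rangle\le\mathbb Eu_w+w_2\rho$. This proves the claim for $\mathsf{OPT}_L$. Under (1), it remains to show that a nondecreasing strategy maximizes $\mathbb Eu_w$ among all strategies.

Let $S(v,b)=(\alpha v-\beta b)^+F(b\mid v)$. It is upper semicontinuous in $b$, so it has a smallest maximizer $f(v)$. For $v\le v'$ and $b\le b'$ we claim that
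$$S(v',b')S(v,b)\ge S(v',b)S(v,b').\tag{5}$$
If the right side is positive, then all four linear factors are positive. In that case (5) follows from (1) and
$$(\alpha v'-\beta b')(\alpha v-\beta b)-(\alpha v'-\beta b)(\alpha v-\beta b')=\alpha\beta(v'-v)(b'-b)\ge0.$$

Suppose $v<v'$ both have positive maxima and $b=f(v')<b'=f(v)$. Then $S(v,b')>S(v,b)$, $S(v',b)\ge S(v',b')$ and $S(v',b)>0$. These contradict (5). So $f$ is nondecreasing on the values with a positive maximum. At the other values every bid is optimal, and any nondecreasing extension of $f$ will do. ∎

*Proof of Lemma 3.4.* (a) Treat each coordinate separately. Put $m_0(x)=0$. For $i\ge1$ and $x\in P\in\mathcal P_i$, put $m_i(x)=\delta_i\lfloor\inf_Pf/\delta_i\rfloor$. Then $m_i\le f\le m_i+2\delta_i$ for all $i\ge0$. Since $m_{i-1}$ is a multiple of $\delta_i$,
$$(m_i-m_{i-1})/\delta_i\in\{0,\dots,2\sigma\}.$$
Let the $i$-th letter of $\pi(x)$ encode these $k$ digits. In each coordinate, let $\phi$ send the digits $c_1,\dots,c_D$ to $\min\{1,\ 2\delta_D+\sum_ic_i\delta_i\}$. Then $\phi\circ\pi=\min\{1,m_D+2\delta_D\}$, as required.

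(b) Let $\mathcal P_i$ consist of the maximal dyadic intervals on which $f$ has variation at most $\delta_i$. Inside a part of $\mathcal P_{i-1}$, fewer than $\sigma$ dyadic intervals of any one length have variation above $\delta_i$. If the part is split at all, each of its pieces is a half of such an interval. So there are at most $2\sigma H$ pieces. ∎

## B Missing Proofs in Section 4

We keep the layer $j$ and the notation from the proof of Theorem 4.1. The layer has at most $TQ$ slots and at most $TQ$ calls.

Let $\mathcal G$ be generated by all $\chi_t$ and $U_t$, all random choices of the layers below $j$, and the addresses and signs of layer $j$. A layer uses feedback only when its own proposal is played. Hence $\mathcal G$ determines every baseline $a_t^{j-1}$ and every $g_t$. The start bits and letters of layer $j$ are independent of $\mathcal G$.

**Lemma B.1.** *Except with probability $2QT^3e^{-\Lambda}$, every promising call of depth $D$ succeeds.*

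*Proof.* Fix a slot, with block $E$, and a time interval $I$. For $t\in E\cap I$, define $\xi_t^*$ as follows. If $\chi_t=j$ and the slot is addressed, $\xi^*_t$ is the step the slot would take if it were engaged and held $\pi(x_t)$. Otherwise $\xi_t^*=0$. These variables are determined by $\mathcal G$.

Given the past and the current baseline,
$$\mathbb E\xi_t^*=\frac pQ\Big(g_t+\frac1N\Big),\qquad \mathbb E(\xi^*_t)^2=\frac pQ.$$
Since $e^{-z}\le1-z+z^2$ for $|z|\le1$, we get $\mathbb Ee^{-\xi_t^*/N}\le e^{-pg_t/(QN)}$. Markov's inequality for the resulting supermartingale gives, except with probability $e^{-\Lambda}$,
$$\sum_{E\cap I}\xi_t^*\ge\frac pQ\sum_{E\cap I}g_t-N\Lambda.$$
So if $\sum_{E\cap I}g_t\ge G_D$, the partial sums $Z$ of the $\xi_t^*$ start at $0$ and end at $2N\Lambda$ or higher.

For $0\le k<N\Lambda$, let $t_k$ be the last round in which $Z$ moves from $k$ to $k+1$. From then on $Z\ge k+1$. These rounds are distinct and determined by $\mathcal G$. Except with probability $(1-1/N)^{N\Lambda}\le e^{-\Lambda}$, the start bit is therefore $1$ at some $t_k$.

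Exclude both exceptional events for all slots and intervals. In a promising call of depth $D$, the policy $\pi$ is constant on the block and some slot holds its arm. Take an interval witnessing the rise. That slot is engaged at some $t_k$. From then until it scores, its counter is at least $Z-k\ge1$, so it takes every nonzero step $\xi_t^*$. Since $Z-k$ ends above $N$, it scores. ∎

**Lemma B.2.** *Let $E$ be a set of rounds, $I$ a time interval, $S=\sum_{E\cap I}g_t$ and $G\ge1$. Cut $E$ at every length in $\mathcal T$. In total, at least $S/(9G)-1/3$ of the blocks have rise at least $G$.*

*Proof.* Scan $E\cap I$ in time order, and close a run as soon as its sum reaches $2G$. Since $g_t\le1$, each closed run and the remainder have sum at most $3G$. So there are at least $S/(3G)-1$ closed runs.

A run whose length lies in $(\tau/2,\tau]$ meets at most two blocks of the cut at length $\tau$. One of them has rise at least $G$, and we charge the run to it. A block of that cut meets at most three disjoint runs longer than $\tau/2$, so it is charged at most three times. ∎

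**Lemma B.3.** *Except with probability $3QT^3e^{-\Lambda}$, every promising call succeeds.*

*Proof.* Consider a promising call of depth $i<D$, with part $P\in\mathcal P_i$ and correct prefix $a^*\in A$. The part $P$ splits into at most $s$ parts of $\mathcal P_{i+1}$. For each of these, fix one partition $\mathcal C_h$ in which it is a cell. Cutting these cells at all lengths gives at most $s|\mathcal T|\le\Lambda s$ sequences of sub-blocks.

Call a sub-block in these sequences *rich* if its rise is at least $G_{i+1}$. Apply Lemma B.2 to each cell, using an interval that witnesses the rise of the call. The number of rich sub-blocks is at least
$$\frac{G_i}{9G_{i+1}}-\frac s3\ge4\Lambda s.$$

Order the rich sub-blocks by their first rounds. Those after the first $3\Lambda s$ are *late*, and there are at least $s$ of them. From the first $3\Lambda s$, discard the last member of each sequence and call the rest *early*. There are at least $2\Lambda s$ early sub-blocks. Each is followed in its own sequence by another of the first $3\Lambda s$. It is therefore decoded before any late sub-block begins.

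An early sub-block is *quiet* if none of its $B$ tests that disagree with the label of $a^*$ succeeds. It is *hit* if $a^*\ell_{a^*}$ is the correct prefix on its cell. The call is *unlucky* if at least $\Lambda s$ early sub-blocks are quiet and none of the quiet ones is hit.

*A call is unlucky with probability at most $e^{-\Lambda}$.* Regard the letters as drawn in advance, one for each pair of a sub-block and a word. Condition on $\mathcal G$ and the start bits. A slot moves only in rounds addressed to it, and the rewards are fixed. So the scores below any call depend only on its list and on the letters drawn below it. Its list does not depend on those letters.

Now condition also on all letters except the letters $\ell_{a^*}$ of this call's own sub-blocks. This determines whether the call is promising. It also determines which early sub-blocks are quiet, because the tests that disagree with $a^*$ do not use $\ell_{a^*}$. Each quiet sub-block is still hit independently with probability $1/s$. The call is thus unlucky with probability at most $(1-1/s)^{\Lambda s}\le e^{-\Lambda}$.

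*Induction.* Assume the conclusion of Lemma B.1 and that no call is unlucky. Suppose all promising calls of depth $i+1$ succeed but this call does not. Then fewer than $s$ of its child calls succeed.

Every non-quiet early sub-block has a successful test, and so does every sub-block that adds a word to $A^+$. Hence at least $\Lambda s$ early sub-blocks are quiet, and the shortlist never fills. Since the call is not unlucky, some quiet early sub-block is hit.

In that sub-block, the $B$ tests matching $a^*$ are promising, so they succeed. The other $B$ tests fail. Decoding therefore puts $a^*$ in $A^+$. The follow-up of every late sub-block is then promising, so at least $s$ child calls succeed. This is a contradiction. ∎

**Lemma B.4.** *Inequality (3) holds except with probability $O(QT^3e^{-\Lambda})$.*

*Proof.* Let $K$ be the number of scores in layer $j$. Apply Lemma B.2 to $[T]$, and then Lemma B.3 to the calls of depth $0$. This gives
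$$K\ge n\Big(\frac{\Gamma_{j-1}-T/N}{9G_0}-\frac13\Big),\qquad\text{so}\qquad\frac{NK}{2p}\ge\eta\Big(\Gamma_{j-1}-\frac TN\Big)-\frac{Nn}{p}.$$

Let $\xi_t$ be the step taken in layer $j$ in round $t$, or $0$ if there is none. Counters stay nonnegative, and each score removes $N$ from a counter. A step is truncated at $0$ only if $\chi_t=j$ and the start bit is $1$. Except with probability $e^{-\Lambda}$, there are at most $2pT/N+O(\Lambda)$ such rounds. Hence
$$\sum_t\xi_t\ge NK-2pT/N-O(\Lambda).$$

Suppose the addressed slot is engaged with arm $a$, and write $\gamma=r_t(a)-r_t(a_t^{j-1})$. Averaging over $\zeta_t^j$, $\chi_t$ and $U_t$ gives $\mathbb E\xi_t=p\gamma$ and $\mathbb E[r_t(a_t^j)-r_t(a_t^{j-1})]=\gamma/2$. If the slot is not engaged, both quantities vanish. Thus
$$\frac{\xi_t}{2p}-\big(r_t(a_t^j)-r_t(a_t^{j-1})\big)$$
is a martingale difference whose size and conditional variance are both $O(1/p)$. Freedman's inequality now gives
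$$\Gamma_{j-1}-\Gamma_j\ge\eta\Gamma_{j-1}-O\Big(\frac TN+\frac{Nn}p+\sqrt{\frac{\Lambda T}p}+\frac\Lambda p\Big).$$
Since $pT\ge n$ and $N=\lceil\sqrt{pT/n}\rceil$, the error term is $O(\Lambda\sqrt{nT/p})$. ∎

## C Missing Proofs in Section 5

*Proof of Proposition 5.1.* The learner bids $0$ for $m=\lceil T^{2/3}\rceil$ rounds, which loses at most $m$. The values it has seen, taken as singletons, and the gaps they leave split $[0,1]$ into at most $2m+1$ ordered *bins*. By the DKW inequality, with probability $1-O(T^{-10})$ every gap has mass $O(\sqrt{\log T/m})$. Index the bins in order within $[2^{H-1}]$, where $H=O(\log T)$. Set
$$D=\big\lceil\sqrt{\ln T/\ln\ln T}\,\big\rceil,\qquad\sigma=\lceil T^{1/(3D)}\rceil,\qquad s=3\sigma H.$$
The learner then runs Algorithm 1 with the bin as context. Playing arm $a$ means submitting the capped bid $\phi(a)$, and its reward is $u_w(v_t,d_t,\phi(a))$.

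Choose $f\in\mathcal F_L$ within $1/T$ of the supremum in $\Phi(w)$. Let $\bar f$ be its supremum on each bin, extended to unused indices by its last value. Then $\bar f$ has variation at most $L$. The oscillations of $f$ on the bins sum to at most $L$ and vanish on singletons. Hence $\mathbb E[\bar f-f]=O(\sqrt{\log T/m})$.

Lemma 3.4 and (2) now give a tree policy whose expected reward is at least
$$\Phi(w)-w_2\rho-O(T^{-1/3}\sqrt{\log T}).$$
Given the bins, this policy is fixed and the remaining auctions are independent of the learner's random choices. Hoeffding's inequality controls the policy's realized reward on every prefix, and Theorem 4.1 applies. Since $s^D\le(6H)^DT^{1/3}$, its bound is $T^{2/3+1/D}(\log T)^{O(D)}=O^*(T^{2/3})$. ∎

In Algorithm 2 the set $W$ only shrinks, because records accumulate and $\theta$ never increases. Also, every $z_i$ lies in $[-1,1]^3$.

**Lemma C.1.** *There are $O(\log T)$ epochs, and each has $w_0>0$.*

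*Proof.* If the test in step 4 fails, the minimax theorem gives $w^\circ\in\Delta$ with $\langle w^\circ,z_i\rangle>\varepsilon$ for all $i$. Then $W$ contains $(1-\varepsilon/3)w^\circ+(\varepsilon/3)\Delta$. So every $W^0$ has area at least $(\varepsilon/3)^2\operatorname{area}(\Delta)$, and its centroid is interior to $\Delta$. Each new epoch multiplies the area of $W^0$ by at most $8/9$. ∎

Whether a round is given to $\mathsf A_w$ is decided before its value is seen, so each copy faces i.i.d. auctions. From now on we assume that the conclusion of Proposition 5.1 holds for every copy. By Proposition 3.2, $\bar a_k+R/(km)\ge w_0\mathsf{OPT}$. Therefore the estimate $\theta_k$ after the $k$-th batch of an epoch satisfies
$$\theta_k\ge\mathsf{OPT},\qquad w_0\theta_k\le\bar a_k+\frac R{km}.\tag{6}$$

**Lemma C.2.** *Suppose batches $1,\dots,K$ of an epoch reach step 6. Let $\gamma_k$ be the minimum found there for batch $k$. Then $0\le\gamma_k\le1$ and $m\sum_k\gamma_k\le5R(2+\ln T)$.*

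*Proof.* In step 6 the set $W$ is nonempty. By linear programming duality, the minimum is attained and equals $\max_{w'\in W}\langle w',z\rangle\in[0,1]$.

We use two classical facts about a planar convex body $X$ with centroid $x$. First, $x-\frac12(X-x)\subseteq X$ [7]. Second, every closed half-plane containing $x$ contains at least $4/9$ of the area of $X$ [17].

Fix $w'\in W^0$. Put $w''=w-\frac12(w'-w)\in W^0$ and $q=\frac12(w+w'')$. The point $q$ is the centroid of $\frac12(W^0+w'')$, a subset of $W^0$ with a quarter of its area. If $q\notin W$, some closed half-plane containing $q$ misses $W$. This would give $\operatorname{area}(W)\le\frac89\operatorname{area}(W^0)$, which is false in step 6. So $q\in W$.

Taking $w'=w$ shows that $w\in W$. For general $w'$ we have $w'=5w-4q$ and $\langle q,z\rangle\ge0$. Writing $a_k=\langle w,\hat y\rangle$ for batch $k$, we obtain
$$\gamma_k\le5\langle w,z\rangle=5(w_0\theta_k-a_k).$$

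Since $w\in W$ after batch $K$, we have $a_k\le w_0\theta_K$, and hence $\bar a_k\le w_0\theta_K$, for all $k\le K$. Applying (6) twice gives
$$w_0\theta_k\le\bar a_K+\frac R{Km}+\frac R{km}.$$
Sum over $k$ and use $\sum_ka_k=K\bar a_K$. ∎

**Lemma C.3.** *With probability $1-O(T^{-9})$, inequality (4) holds with $V=O(R\log^2T+T^{2/3}\log T)$.*

*Proof.* Call $\mathsf{OPT}\,\mathbf e-y_t$ the *deficit* of round $t$. Each of its coordinates is at most $1$.

By Azuma's inequality, each $\hat y_i$ is within $O(\sqrt{\log T/m})$ of the expected outcome of replaying record $i$. The cumulative outcome of the replay rounds also stays within $O(\sqrt{T\log T})$ of the sum of their conditional expectations. Since $\theta\ge\mathsf{OPT}$, we may charge deficit $\sum_i\mu_iz_i$ to each round that replays $\mu$, with a total error of $O(T^{2/3}\sqrt{\log T})$.

Up to any given time, each coordinate receives the following charges.

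- A batch together with its finished repair contributes at most $m\gamma_k+1$, where the $1$ comes from rounding. By Lemmas C.1 and C.2, these sum to $O(R\log^2T+T^{1/3})$.
- A batch whose repair is unfinished contributes at most $m(z+\lambda\sum_ic_iz_i)$ for some $\lambda\in[0,1]$. This is at most $m((1-\lambda)z+\lambda\gamma_k\mathbf 1)\le m\mathbf 1$. There is at most one such batch.
- There are $O(\log T)$ other batches, and each contributes at most $m$.
- The final replay in step 4 contributes at most $\varepsilon T$.

Adding these proves the lemma. ∎

## D Missing Proofs in Section 6

*Proof of Theorem 6.1.* For the upper bound, take $D$ as in Appendix C and set
$$L=1,\qquad \sigma=\lceil T^{1/(D(\bar d+2))}\rceil,\qquad s=(3\sigma)^{\bar d}.$$
Let $\mathcal C_i=\mathcal P_i$ be the partition into cubes of side $\sigma^{-i}$, so that $H=D$. Lemma 3.4(a) applies to every $1$-Lipschitz policy, and the rounding costs at most $2T\sigma^{-D}\le2T^{(\bar d+1)/(\bar d+2)}$. We also have $s^D\le6^{\bar dD}T^{\bar d/(\bar d+2)}$ and $s^3=O(T^{3/D})$. Theorem 4.1 gives the bound.

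The lower bound is a standard hidden-bump argument [5, 22]. Let $k=\lceil T^{1/(\bar d+2)}\rceil$ and $\varepsilon=1/(2k)$. For a hidden policy $f$ and i.i.d. standard Gaussians $\gamma_t$, let $r_t(a)$ be
$$\gamma_t+(\varepsilon-\|a-f(x_t)\|_\infty)^+$$
clipped to $[0,1]$. This reward is $1$-Lipschitz, and each play outside the bump costs $\Omega(\varepsilon)$ in expectation. There are two cases.

- If $\bar d=d_A$, use one context for $T_0=T$ rounds. Draw $f$ uniformly from $K=k^{\bar d}$ grid points with spacing $1/k$.
- Otherwise, use $k^{\bar d}$ grid contexts with spacing $1/k$, each for $T_0=\lfloor T/k^{\bar d}\rfloor$ rounds, and give reward $0$ in the leftover rounds. At each context, draw $f(x)$ independently and uniformly from the same $K=2$ points at distance $1/k$. This extends to a $1$-Lipschitz policy.

In both cases $T_0/K\le k^2$. Fix a context and compare with the instance that has no bump there. Each play in a candidate bump contributes at most $\varepsilon^2/2$ to the corresponding KL divergence. By the Pinsker and Cauchy–Schwarz inequalities, the expected fraction of plays in the correct bump is at most $1/K+\frac\varepsilon2\sqrt{T_0/K}\le\frac34$. So the regret is $\Omega(\varepsilon T)$. ∎

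*Proof of Theorem 6.2.* The upper bound in (a) follows from Theorem 6.1 and (2), with bids capped at the value. The lower bound in (a) is known [6, 21]. For the upper bound in (b), split the values into $\lceil T^{1/4}\rceil$ equal intervals and run Exp3 [5] in each, on a grid of $\lceil T^{1/4}\rceil$ capped bids. It remains to prove the lower bound in (b).

*A random curve.* Let $M=2^h$ be the least power of two above $CT^{1/4}$, for a large constant $C$, and let $K=M(h+1)$. Give each dyadic interval $I\subseteq[M]$ an independent uniform variable $U_I\in[0,1]$. For $x\in[M]$, set
$$\pi(x)=\Big\lfloor\sum_{x'\le x}\ \sum_{I\ni x'}U_I\Big\rfloor\in\{0,\dots,K\}.$$
The increments of $\pi$ lie between $0$ and $h+1$. Let $\pi'$ be an independent copy, and let $Z$ be the number of $x$ with $\pi(x)=\pi'(x)$.

Given $0=x_0<x_1<\dots<x_k$, choose dyadic intervals $I_i\subseteq(x_{i-1},x_i]$ with $|I_i|\ge(x_i-x_{i-1})/4$. Condition on $\pi'$ and on all the other variables, and reveal $U_{I_1},\dots,U_{I_k}$ in order. At step $i$, the event $\pi(x_i)=\pi'(x_i)$ has conditional probability at most $1/|I_i|$.

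Summing over the $x_i$ gives $\mathbb E\binom Zk\le\mu^k$, where $\mu=4(1+\ln M)$. With $\lambda=1/(2\mu)$, it follows that
$$\mathbb E\big[Z(1+\lambda)^Z\big]\le(1+\lambda)\sum_{k\ge1}k\lambda^{k-1}\mu^k\le5\mu.\tag{7}$$

*The auctions.* The values cycle through $v^{(x)}=\frac34+\frac x{4M}$ for $x\in[M]$. Let $b^{(k)}=k/(4K)$ for $0\le k\le K$, and let $b^{(K+1)}=1$. Competing bids are supported on these points. In the base distribution,
$$\Pr\big[d\le b^{(k)}\mid v^{(x)}\big]=q_{x,k}=\frac1{4(v^{(x)}-b^{(k)})}\in\Big[\frac14,\frac12\Big]\qquad(k\le K).$$
Every bid $b^{(k)}$ with $k\le K$ has expected utility $1/4$, and no bid has more. A bid in $[b^{(k)},b^{(k+1)})$ at value $v^{(x)}$ is a *visit* to the site $(x,k)$. A bid of $1$ gives no information and no positive utility.

Let $\varepsilon=1/(16K)$ and $m=\lfloor\lambda/(12\varepsilon^2)\rfloor=\Theta(M^2\log M)$. The adversary adds $\varepsilon$ to $q_{x,\pi(x)}$ for as long as that site has had fewer than $m$ visits. The result is a CDF, because $q_{x,k+1}-q_{x,k}\ge\varepsilon$.

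The map $v^{(x)}\mapsto b^{(\pi(x))}$ extends to a nondecreasing $1$-Lipschitz strategy. This strategy is optimal in conditional expectation in every round. While the increase at $x$ is present, it gains at least $\varepsilon/2$ over any bid that does not visit $(x,\pi(x))$.

*Few sites on the curve are exhausted.* Give each site a tape of independent win bits, read on successive visits. Under the base law $P_0$, the bits of $(x,k)$ have mean $q_{x,k}$. Given $\pi$, the first $m$ bits of each site on the curve have their mean raised by $\varepsilon$. Let $\mathcal L_\pi$ be the likelihood ratio with respect to $P_0$. Since $q(1-q)\ge3/16$ on $[1/4,1/2]$,
$$\mathbb E_0[\mathcal L_\pi\mathcal L_{\pi'}]\le(1+6\varepsilon^2)^{mZ}\le(1+\lambda)^Z.$$

Let $X$ be the set of sites visited at least $m$ times. It is a function of the tapes and the bidder's random choices, and $|X|\le T/m$. For a site $z$, put $\psi_z=\mathbb E_\pi[\mathbf 1\{z\in\operatorname{graph}\pi\}\mathcal L_\pi]$. By (7), $\sum_z\mathbb E_0\psi_z^2\le5\mu$. The Cauchy–Schwarz inequality gives
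$$\mathbb E|X\cap\operatorname{graph}\pi|=\mathbb E_0\sum_{z\in X}\psi_z\le\sqrt{5\mu T/m}=O(\sqrt T/M)\le M/2,$$
provided $C$ is large enough.

In expectation, at least $M/2$ values therefore keep their increase throughout, and the bidder visits the favored site of each fewer than $m$ times. Her expected regret is at least
$$\frac M2\cdot\frac\varepsilon2\big(\lfloor T/M\rfloor-m\big)=\Omega(\varepsilon T)=\Omega(T^{3/4}/\log T).$$
Some fixed $\pi$ attains this average, which gives the required adversary and comparator. ∎
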